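\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\def\bZ{\mathbb Z}
\def\Prob{\mathrm{Prob}}
\def\cF{\mathbf F}
\def\cS{\mathbf S}
\def\cR{\mathbf R}
\def\cQ{\mathcal Q}
\def\cP{\mathcal P}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cC{\mathcal C}
\def\hs{\widehat\sigma}
\def\hf{\widehat f}
\def\tf{\widetilde f}
\def\hp{\widehat\psi}
\begin{document}
\title{Denoising Signals of Unknown Local Structure:\\ Sharp Dependence on the Filter Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of the locally well-filtered signals of Juditsky and Nemirovski from $n$ noisy observations on a grid in $[0,1]^d$. Locally, such a signal is close to one reproduced by an unknown filter of normalized Euclidean norm at most $\rho$. For every $\ell_q$-loss we find the exact power of $\rho$ in the minimax risk. The upper and lower bounds agree up to a constant for fixed $\rho$, and up to a factor $\ln n$ when $\rho$ grows. The exponent has a new elbow, at $q=\max\{4,2+d/k\}$, where $k$ is the approximation order. For $q\le2$ and $q=\infty$ it is attained by convex programming. On the way we show that the pointwise price of adaptation to an unknown filter of width $T$ is $\rho\sqrt{\ln T}$. This removes a factor $\rho^2$ from the known upper bound and answers a question of Juditsky and Nemirovski.
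\end{abstract}

\section{Introduction}
Let $f$ be a continuous complex-valued function on $[0,1]^d$. We want to recover the values $f_\tau=f(\tau/m)$ from the $n=(m+1)^d$ observations
\begin{equation}\label{obs}
y_\tau=f_\tau+e_\tau,\qquad \tau\in\{0,\dots,m\}^d,
\end{equation}
where the real and imaginary parts of the $e_\tau$ are independent $N(0,\sigma^2)$ variables.

A smooth function can be denoised by a kernel of known shape. Juditsky and Nemirovski \cite{JN1,JN2}, extending the univariate work \cite{Nem92,GN}, assume only that a good kernel exists. They call a signal \emph{well-filtered} if it is reproduced, up to an error $\theta(2T+1)^{-d/2}$, by some filter of width $T$ and Euclidean norm at most $\rho(2T+1)^{-d/2}$. Sums of about $\rho^2$ harmonics with arbitrary frequencies are examples. By \cite[Theorem 4]{JN1}, such a signal can be recovered at a point, without knowing the filter, with an error of order
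\begin{equation}\label{old}
\rho^3\,\big(\theta+\sigma\rho\sqrt{\ln(2T+1)}\big)(2T+1)^{-d/2}.
\end{equation}
The known lower bound is of order $\sigma\rho^2\sqrt{\ln T/T}$ for $d=1$ (see \cite[Section 3.1]{JN1} and \cite[Theorem 2]{HJNO15}). Whether the extra factor $\rho^2$ can be removed was left open in \cite{JN1}.

The main theorem of \cite{JN2} concerns functions with well-filtered \emph{local} approximations. It shows that, as $n\to\infty$, they can be recovered at the same rates as Sobolev functions, up to logarithms. Its constant depends on $\rho$, and the proof inherits the factor $\rho^4$ from (\ref{old}).

Later improvements concern univariate signals which are, in addition, close to a shift-invariant subspace of small dimension $\nu$. Under this assumption the least-squares estimates of \cite{OHJN,HJNO21} have better pointwise and $\ell_2$ bounds; in particular, \cite{OHJN} saves one factor $\rho$ in (\ref{old}). For signals lying exactly in such a subspace, Ostrovskii \cite{Ost} obtained the squared $\ell_2$-error $O(\sigma^2\nu\ln T\,\ln^2(e\nu))$ on the central part of the window, at a fixed confidence level.

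We work in any dimension and without a subspace assumption, and prove the following.
\begin{description}
\item[A.] The factor $\rho^3$ in (\ref{old}) can be replaced with $\rho$, which matches the lower bound (Theorem \ref{window}). The same estimate removes the factor $\ln^2(e\nu)$ from the bound just quoted.
\item[B.] Up to a logarithm, the minimax $\ell_q$-risk on the classes of \cite{JN2} is obtained from the Sobolev rate by replacing $\sigma$ with $\rho\sigma$ and multiplying by an explicit power $\rho^\alpha$ (Theorem \ref{main}). When the approximation order $k$ is at least $d/2$, one has $\alpha=(1-4/q)_+$. The condition $p>d$ of \cite{JN2} on the integrability index is relaxed to $kp>d$.
\item[C.] Like the estimate of \cite{JN2}, ours use a bound on $\rho$. This cannot be avoided by an estimate which also adapts to the radius of the class (Proposition \ref{noadapt}).
\end{description}
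The key fact is that every reproducing filter can be changed, at the cost of a constant factor in its norm, into one with a \emph{bounded} frequency response. For shift-invariant subspaces over $\bZ$, filters with bounded response were constructed by a different method, and put to statistical use, in \cite{Ost}. Proofs are in the Appendix.

\section{Nonparametric regression problem}
Let $|\tau|=\max_j|\tau_j|$ and $O_M=\{\tau\in\bZ^d:|\tau|\le M\}$, and let $\cC_M$ be the space of fields on $\bZ^d$ vanishing outside $O_M$. The action of a filter (convolution) is written as a product, and $1$ is the identity filter. We write $|x|_2$ and $|x|_{[M]}$ for the Euclidean norms of $x$ on $\bZ^d$ and on $O_M$. We set $x[\omega]=\sum_\tau x_\tau e^{-i\omega^T\tau}$ and $|x|^*=\max_\omega|x[\omega]|$. By Parseval's identity, for $\psi\in\cC_H$,
\begin{equation}\label{pars}
|\psi x|_{[M]}\le|\psi|^*|x|_{[M+H]},\qquad |\psi x|_2\le|\psi|_2|x|^* .
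\end{equation}

For $B\subset[0,1]^d$ let $\bZ(B)=\{\tau:\tau/m\in B\}$ and $|g|_{q,B}=(m^{-d}\sum_{\tau\in\bZ(B)}|g_\tau|^q)^{1/q}$. We define $|g|_{q,U}$ for $U\subset\bZ^d$ in the same way, and $\|\cdot\|_{p,B}$ is the norm of $L_p(B)$. For a grid point $x=t/m$, the \emph{window} $B_h(x)$ is the open cube with center $x$ and edge $h$, and $T_h(x)$ is the largest integer $T$ with $t+O_{4T}\subset\bZ(B_h(x))$. Throughout, $L=\ln n$, and $C,C_0,C_1,\dots$ are constants $\ge1$ depending only on $d$.

\subsection{Classes of locally well-filtered signals}
\begin{defn}[\cite{JN1,JN2}]\label{def}
Let $\rho\ge1$. A field $s$ belongs to $\cS^t(\theta,\rho,T)$ if there is $\varphi\in\cC_T$ with $|\varphi|_2\le\rho(2T+1)^{-d/2}$ and $|s-\varphi s|\le\theta(2T+1)^{-d/2}$ on $t+O_{3T}$.

Let $B\subset[0,1]^d$ be a cube, $p\in[1,\infty]$, $k>d/p$ and $R\ge0$. A continuous $f$ belongs to $\cF^{k,\rho,p}(B,R)$ if there is $F\ge0$ with $\|F\|_{p,B}\le R$ and the following property: for every window $B_h(x)\subset B$, $x=t/m$, some $s\in\cS^t(0,\rho,T_h(x))$ satisfies
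\begin{equation}\label{appr}
\max_{\tau\in\bZ(B_h(x))}|f_\tau-s_\tau|\le h^{k-d/p}\|F\|_{p,B_h(x)} .
\end{equation}
\end{defn}
The classes of \cite{JN2} are those with integer $k$ and $p>d$.

\medskip\noindent{\bf Remark} (cf.\ \cite[Proposition 2]{HJNO21}). A shift-invariant space $X$ of fields with $\dim X\le2^{-d}\rho^2$ is contained in every $\cS^t(0,\rho,T)$. Indeed, the orthogonal projector onto the restriction of $X$ to $\{0,\dots,T\}^d$ has a row of squared norm at most $\dim X/(T+1)^d$. By shift invariance, this row gives a filter in $\cC_T$ reproducing $X$.

\subsection{Accuracy measures}
Let $D$ be the edge of $B$. Fix $\gamma\in(0,1)$, and let $B_\gamma$ be the concentric cube with edge $\gamma D$. For $q\in[1,\infty]$, the risk of an estimate $\bar f$ on a class $\cF$ and the minimax risk are
\[
\cR_q(\bar f;\cF)=\sup_{f\in\cF}\big(E|\bar f-f|_{q,B_\gamma}^2\big)^{1/2},\qquad
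\cR_q^*(\cF)=\inf_{\bar f}\cR_q(\bar f;\cF).
\]

\section{Estimator construction}
\subsection{Preliminaries}
Let $\Theta$ be the maximum of $\sigma^{-1}|Q|^{-1/2}|e\mathbf 1_Q|^*$ over all lattice cubes $Q$ in the grid. By Bernstein's inequality, for $x\in\cC_M$ the norm $|x|^*$ is at most twice the maximum of $|x[\omega]|$ over a fixed set of $(CM)^d$ frequencies. Hence $\Prob\{\Theta>z\}\le Cn^3e^{-z^2/8}$, and for a suitable $C_*=C_*(d)\ge1$
\begin{equation}\label{theta}
\Prob\{\Theta>C_*\sqrt L\}\le n^{-2},\qquad E\Theta^4\le CL^2 .
\end{equation}

Let $\Omega=\frac{2\pi}{m+1}\{0,\dots,m\}^d$. For a field $v$ on a subset of the grid, let $|v|_{\rm w}$ be the least value of $\sum|c_\omega|$ over the representations $v_\tau=\sum_{\omega\in\Omega}c_\omega e^{i\omega^T\tau}$. An \emph{$(A,K)$-sum} is a field $\frac{2A}K\sum_{l=1}^K\eta_le^{i\omega_l^T\tau}$ with $\omega_l\in\Omega$ and $\eta_l\in\{0,\pm1,\pm i\}$. We need two standard facts; the second is Maurey's sampling argument \cite{Pis}.

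\begin{lem}\label{maurey}
(a) If the supports of $u$ and $u'$ fit into translates of the grid, and the convolution $uu'$ is supported in the grid, then $|uu'|_{\rm w}\le|u|_2|u'|_2$.

(b) If $|v|_{\rm w}\le A$ and $K\ge1$, there is a random $(A,K)$-sum $\pi$ such that
$\Prob\{|\pi_\tau-v_\tau|>z\}\le4\exp\{-Kz^2/(16A^2)\}$ for all $\tau$ and $z>0$.
\end{lem}

\subsection{Building blocks: window estimates}
The frequency response of a filter from Definition \ref{def} may be as large as $\rho$. Such peaks can be removed.

\begin{lem}\label{mult}
For every $T\ge1$ and $\varphi\in\cC_T$ there is $\chi\in\cC_{\lfloor T/6\rfloor}$ with $|\chi|^*\le1$ such that $\psi^o=1-\chi(1-\varphi)$ satisfies $|\psi^o|^*\le C_0$ and $|\psi^o|_2\le C_0|\varphi|_2$.
\end{lem}

We describe the window estimate with center $t=0$; other centers are handled by translation. Given $\rho$ and $T\ge1$, put $H=T+\lfloor T/6\rfloor$ and $\varepsilon=\rho(2T+1)^{-d/2}$, and define the seminorm
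\[
\cN(z)=\min\big\{|u|_2+\varepsilon|v|^*:\ u,v\in\cC_{6T},\ u+v=z\text{ on }O_{4T-H}\big\}.
\]
Let $\hp$ solve the convex problem
\begin{equation}\label{prog}
\min\big\{\cN((1-\psi)y):\ \psi\in\cC_H,\ |\psi|^*\le C_0,\ |\psi|_2\le C_0\varepsilon\big\}.
\end{equation}
The \emph{window estimate} is $\hp^2y$ on $O_{T/2}$. It uses only the observations in $O_{4T}$. The idea of squaring comes from \cite{JN1}, where it is applied to the oracle filter; here the fitted filter is squared. Evaluating $|\cdot|^*$ on $(CT)^d$ frequencies changes only the constants below, and makes (\ref{prog}) a conic quadratic program of polynomial size.

\begin{thm}\label{window}
Let $\varphi\in\cC_T$, $|\varphi|_2\le\varepsilon$, let $f=s+r$ be any decomposition, and put
\[
\zeta=(1-\varphi)s,\qquad \Delta=|\zeta|_{[3T]}+|r|_{[4T]}+\varepsilon|e\mathbf 1_{O_{4T}}|^* .
\]
Then $|f-\hp^2y|_{[T/2]}\le C\Delta$, and on $O_{T/2}$
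\begin{equation}\label{repr}
f-\hp^2y=\zeta+r+\varphi u+\hp u',\qquad u,u'\in\cC_{2T},\quad|u|_2+|u'|_2\le C\Delta .
\end{equation}
In particular, if $f\in\cS^0(\theta,\rho,T)$, then
\begin{align}
\Big(E\max_{|\tau|\le T/2}|(f-\hp^2y)_\tau|^2\Big)^{1/2}&\le C\rho\,\big(\theta+\sigma\rho\sqrt{\ln(2T+1)}\big)(2T+1)^{-d/2},\label{point}\\
\big(E|f-\hp^2y|_{[T/2]}^2\big)^{1/2}&\le C\big(\theta+\sigma\rho\sqrt{\ln(2T+1)}\big).\label{ltwo}
\end{align}
\end{thm}
Bound (\ref{point}) is the announced improvement of (\ref{old}). By the Remark, (\ref{ltwo}) gives the squared risk $C\sigma^2\nu\ln(2T+1)$ on the union of all shift-invariant spaces of dimension $\nu$.

\subsection{The adaptive estimate}
We use a blockwise form of Lepski's scheme \cite{LMS}. Put
\[
\hs=\rho\sigma\sqrt{L/n},\qquad S(h)=\hs h^{-d/2}.
\]
A \emph{dyadic cube} is a set $Q=t+\{0,\dots,\ell-1\}^d$ with $\ell\in\{1,2,4,\dots\}$ and $t\in\ell\bZ^d$. We attach to it
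\[
h_Q=17\ell/m,\quad B_Q=B_{h_Q}(t/m),\quad S_Q=S(h_Q),
\]
\[
\|g\|_Q=\max\Big\{\Big(|Q|^{-1}\sum_{\tau\in Q}|g_\tau|^2\Big)^{1/2},\ \rho^{-1}\max_{\tau\in Q}|g_\tau|\Big\}.
\]
The product $|Q|S_Q^2$ does not depend on $Q$ and is within a factor $C$ of $\rho^2\sigma^2L$. Also,
\begin{equation}\label{nest}
Q'\subset Q\ \Rightarrow\ B_{Q'}\subset B_Q\ \text{ and }\ \|g\|_{Q'}/S_{Q'}\le\|g\|_Q/S_Q .
\end{equation}

For a singleton $Q$ in the grid put $\hf^Q=y$. If $\ell\ge2$ and $B_Q\subset[0,1]^d$, let $\hf^Q$ be the window estimate with center $t$ and $T=T_{h_Q}(t/m)$. It is defined on $Q$, since $2\ell\le T\le3\ell$. Call a cube $Q$ of either kind \emph{normal} if
\[
\|\hf^Q-\hf^{Q'}\|_{Q'}\le4C_1S_{Q'}\quad\text{for all dyadic }Q'\subset Q,
\]
where $C_1$ is the constant in (\ref{local}) below. Singletons are normal, so the maximal normal cubes partition the grid. The \emph{adaptive estimate} $\hf$ equals $\hf^Q$ on each of them. Its only design parameters are $\rho$ and $\sigma$, and it requires solving $O(n)$ problems (\ref{prog}).

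\subsection{The corrected estimate}\label{corr}
By (\ref{repr}) and Lemma \ref{maurey}, the error of a window estimate is, up to the bias, close to a short trigonometric sum. The second stage searches for this sum in order to remove the peaks of the error. It uses $B$ and $\gamma$, but not $k,p,R,q$.

Let $\ell_0$ be the largest power of $2$ not exceeding $\max\{1,(1-\gamma)mD/20\}$. The \emph{top cubes} are the dyadic cubes of side $\ell_0$ that meet $\bZ(B_\gamma)$. Let $U$ be their union and $\cQ$ the family of all their dyadic subcubes. Every $Q\in\cQ$ other than a singleton has $B_Q\subset B$.

By adding and subtracting an independent copy of the noise, as in \cite{SF}, we get two independent samples $y,y'$ of the form (\ref{obs}). This replaces $\sigma$ with $\sqrt2\sigma$. In the analysis we also replace $R$ with $\sqrt2R$, so that only constants change. Averaging the final estimate over the auxiliary noise does not increase its risk. We compute $\hf$ and all $\hf^Q$ from $y$.

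\medskip\noindent{\bf Candidates.} Fix a level $\lambda>0$. For an integer $K\ge0$, let $\cG_K$ consist of the fields $g$ on $U$ built as follows. Choose disjoint cubes $Q_i\in\cQ$ (possibly none) and integers $1\le j_i\le K_i$ with $\sum K_i\le K$. On $Q_i$ let $g$ be $\hf^{Q_i}$ plus a $(\lambda j_i,K_i)$-sum, and elsewhere let $g=\hf$. Since $|\cQ|\le2n$ and $\prod K_i\le2^K$, we have $|\cG_K|\le n^{CK}$.

\medskip\noindent{\bf Selection.} We compare candidates in pairs by linear tests, in the spirit of \cite{DL,Gol}. For fields $g,g'$ let
\[
I=I(g,g')=\{\tau\in U:|g_\tau-g'_\tau|>3\lambda\},\qquad
\langle x\rangle_{g,g'}=\sum_{\tau\in I}x_\tau\frac{\overline{g_\tau-g'_\tau}}{|g_\tau-g'_\tau|}.
\]
A pair $(g,K)$ with $g\in\cG_K$ is \emph{accepted} if, for all $K'\ge0$ and $g'\in\cG_{K'}$,
\begin{equation}\label{test}
|\langle y'-g\rangle_{g,g'}|\le\lambda|I|+(C_2+1)\sigma\sqrt{|I|(K+K')L},
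\end{equation}
with $C_2$ from (\ref{noise}) below. Let $\widehat g^\lambda$ be the field of an accepted pair with the least $K$. If no pair is accepted, put $\widehat g^\lambda=\hf$.

\medskip\noindent{\bf Combining the levels.} Let $\lambda_j=2^{-j}C_*\sigma\sqrt L$ for $0\le j\le\lceil\log_2(C_*\sqrt n)\rceil$, and redefine $\widehat g^{\lambda_0}=y$. For $\tau\in U$ consider the closed discs with centers $\widehat g^{\lambda_j}_\tau$ and radii $5\lambda_j$. Take the longest initial segment $j=0,1,\dots$ of these discs that has a common point. The \emph{corrected estimate} $\tf_\tau$ is the common point of least modulus.

\section{Main result}
Let $R>0$, and set
\[
q_*=\frac{(2k+d)p}d,\qquad q_0=2+\frac dk,\qquad
\beta=\begin{cases}\frac k{2k+d},&q\le q_*,\\[1mm] \frac{k-d/p+d/q}{2k+d-2d/p},&q\ge q_*,\end{cases}
\]
\[
\Psi_q=R\Big(\frac{\rho^2\sigma^2\ln n}{R^2n}\Big)^{\beta}D^{d(1/q-1/q_*)_+}.
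\]
Thus $\Psi_q$ is the rate of \cite{JN2} with $\rho\sigma$ in place of $\sigma$. Since $kp>d$, we have $q_*>\max\{3,q_0\}$. Define $h_*$ and $h_0$ by $S(h_*)=Rh_*^{k-d/p}$ and $S(h_0)=RD^{-d/p}h_0^k$. Then $h_0=h_*(D/h_*)^{2/q_*}$, and
\begin{equation}\label{psi}
\Psi_q=S(h_0)D^{d/q}\quad(q\le q_*),\qquad \Psi_q=S(h_*)h_*^{d/q}\quad(q\ge q_*).
\end{equation}
Finally, let
\[
\alpha=\begin{cases}(1-4/q)_+,&\text{if }2k\ge d\text{ or }q\ge q_*,\\ \vartheta\,(1-q_0/q)_+,&\text{otherwise,}\end{cases}
\qquad\text{where }\ \vartheta=\frac{1-4/q_*}{1-q_0/q_*}.
\]

\begin{thm}\label{main}
Let $\cF=\cF^{k,\rho,p}(B,R)$ with $mD\ge1$ and $h_*\le D$, and let $q\in[1,\infty]$.

(i) With $P$ depending only on $d$ and $\gamma$,
\[
\cR_q(\hf;\cF)\le P\rho^{(1-2/q)_+}\Psi_q .
\]
In (ii) and (iii), $P$ depends only on $d,\gamma,k,p,q$, and if $2k<d$ we also assume that
\begin{equation}\label{extra}
\rho\le(D/h_*)^{k-d/p}.
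\end{equation}

(ii) One has
\[
\cR_q(\tf;\cF)\le P\rho^\alpha\Psi_q\,[\ln(e\rho)]^{2/q},
\]
and the last factor can be omitted when $q<\max\{4,q_0\}$.

(iii) If $\rho\ge(2\lceil k\rceil)^{d/2}$ and $nh_*^d\ge P\rho^4$, then
\[
\cR^*_q(\cF)\ge\frac{\Psi_q}{P\sqrt{\ln n}}\max\Big\{\rho^\alpha,\ \rho^{-1}\sqrt{\ln(nh_*^d)}\Big\}.
\]
\end{thm}
For fixed $k,p,B,R,\sigma$, the conditions involving $n$ hold for large $n$ whenever $\rho\le n^c$ with a small $c>0$, and then $\ln(nh_*^d)\asymp\ln n$. So the exact power of $\rho$ in the minimax risk is $2\beta+\alpha$. Already the power $2\beta+(1-2/q)_+$ in (i) is less than $2$. For fixed $\rho$, (iii) shows that the logarithm in the rate of \cite{JN2} is necessary for every $q$, even if all parameters are known. Order-optimal rates for univariate classes defined by differential inequalities were found in \cite{GN}.

Under mean-square approximation, and for $q\le2$, the logarithmic gap closes as well. Let $\cF_2\supset\cF$ be the class obtained by replacing the maximum in (\ref{appr}) with the root mean square.

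\begin{prop}\label{ms}
Let $q\le2$, $h_*\le D$, $\rho\ge(2\lceil k+d/2\rceil)^{d/2}$ and $nh_0^d\ge P\rho^4$, with $P=P(d,\gamma,k,p)$. Then
\[
P^{-1}\Psi_q\sqrt{\ln(nh_0^d/\rho^4)/\ln n}\le\cR_q^*(\cF_2)\le P\Psi_q .
\]
\end{prop}

The next statement shows that not knowing $\rho$ can cost a power of $n$.

\begin{prop}\label{noadapt}
Let $\sigma=1$, $B=[0,1]^d$ and $\rho=n^c$, where $0<c<\min\{1/d,\,d/(4d+8)\}$. Each of the classes $\cF^{1,1,\infty}(B,1)$ and $\cF^{1,\rho,\infty}(B,0)$ has minimax $\ell_\infty$-risk $O((\ln n/n)^{1/(d+2)})$. For large $n$, the minimax $\ell_\infty$-risk on their union is at least
\[
C^{-1}(\rho/\sqrt{\ln n})^{d/(d+2)}\,n^{-1/(d+2)}.
\]
\end{prop}

Two questions remain open. For growing $\rho$, the bounds (ii) and (iii) differ by a factor of order at most $\sqrt{\ln n\,\ln(e\rho)}$. Also, $\tf$ uses exhaustive search, and we do not know whether the exponent $\alpha$ is attainable in polynomial time for $2<q<\infty$.

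\appendix
\section*{Appendix}
\setcounter{section}{1}

\subsection{Proof of Lemma \ref{maurey}}
For (a), take the discrete Fourier transform modulo $m+1$, and apply the Cauchy--Schwarz inequality and Parseval's identity. For (b), split each $c_\omega$ into its real and imaginary parts. This writes $v$ as a convex combination of the fields $2A\eta e^{i\omega^T\tau}$, $\eta\in\{0,\pm1,\pm i\}$. Average $K$ independent draws from this combination, and apply Hoeffding's inequality to the real and imaginary parts. \qed

\subsection{Proof of Lemma \ref{mult}}
Integrals are taken over the torus with normalized measure. Let $W(\omega)=\prod_j(1+T|\omega_j|)$, where $|\omega_j|$ is the distance to $2\pi\bZ$. Then $W(\omega+\eta)\le W(\omega)W(\eta)$ and $\int T^dW^{-2}\le C$. Consider Peetre's maximal function \cite{Pee}
\[
M(\omega)=\max_\eta|\varphi[\eta]|/W(\omega-\eta).
\]
The product de la Vall\'ee Poussin kernel reproduces $\varphi[\cdot]$, and its modulus is at most $CT^dW^{-2}$. By the Cauchy--Schwarz inequality,
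\[
|\varphi[\eta]|^2\le C\int T^dW^{-2}(\eta-\xi)|\varphi[\xi]|^2d\xi .
\]
Dividing by $W^2(\omega-\eta)$ gives $M^2(\omega)\le C\int T^dW^{-2}(\omega-\xi)|\varphi[\xi]|^2d\xi$. Hence $\int M^2\le C|\varphi|_2^2$, and the set $\{M>1\}$ has measure at most $C|\varphi|_2^2$.

Let $\ell=\lfloor T/12\rfloor+1$, and let $K$ be the Jackson kernel, proportional to $\prod_j(\sin(\ell\omega_j/2)/\sin(\omega_j/2))^4$, with $\int K=1$. Its degree in each variable is $2\ell-2\le T/6$. Its one-dimensional factors have first absolute moment $O(1/\ell)$, so $\int KW\le C$. Define $\chi$ by
\[
\chi[\omega]=\int_{\{M\le1\}}K(\omega-\eta)\,d\eta\in[0,1].
\]
If $M(\eta)\le1$, then $|\varphi[\omega]|\le W(\omega-\eta)$. Therefore $|\chi\varphi|^*\le\int KW\le C$. Moreover, $|\chi\varphi|_2\le|\varphi|_2$, and
\[
|1-\chi|_2^2\le\int(1-\chi[\omega])\,d\omega=\operatorname{meas}\{M>1\}\le C|\varphi|_2^2 .
\]
Since $\psi^o=(1-\chi)+\chi\varphi$, the lemma follows. \qed

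\subsection{Proof of Theorem \ref{window}}
Put $M_j=4T-jH$, so that $M_2\le2T$ and $M_3\ge T/2$. We may assume that $e$ vanishes outside $O_{4T}$. The filter $\psi^o$ of Lemma \ref{mult} is feasible in (\ref{prog}). Since $(1-\psi^o)f=\chi\zeta+(1-\psi^o)r$ and $M_1+\lfloor T/6\rfloor=3T$, (\ref{pars}) gives
\begin{equation}\label{orac}
\cN((1-\psi^o)f)\le|(1-\psi^o)f|_{[M_1]}\le C\Delta .
\end{equation}
For every feasible $\psi$ we have $\cN((1-\psi)e)\le(1+C_0)\varepsilon|e|^*\le C\Delta$. By optimality of $\hp$, the field $z=(1-\hp)f$ therefore satisfies
\[
\cN(z)\le\cN((1-\psi^o)y)+\cN((1-\hp)e)\le C\Delta .
\]
The two inequalities (\ref{pars}) show that $|\psi^oz|_{[M_2]}\le C_0\cN(z)$. As $z=\psi^oz+(1-\hp)(1-\psi^o)f$, we obtain from (\ref{orac}) that $|z|_{[M_2]}\le C\Delta$. The field $z'=f-\hp y=z-\hp e$ obeys the same bound, because $|\hp e|_2\le C_0\varepsilon|e|^*$. Now
\[
f-\hp^2y=z+\hp z',
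\]
whence $|f-\hp^2y|_{[M_3]}\le C\Delta$.

Next, $z=\varphi z+(1-\hp)(\zeta+r-\varphi r)$. Substituting this in the last display gives (\ref{repr}), where $u$ and $u'$ are the restrictions to $O_{M_2}$ of $z-(1-\hp)r$ and $z'-\zeta-r$.

Finally, take $r=0$. Then $(E\Delta^2)^{1/2}\le C(\theta+\sigma\rho\sqrt{\ln(2T+1)})$ by (\ref{theta}) applied to the grid $O_{4T}$, and this gives (\ref{ltwo}). Each entry of $\varphi u+\hp u'$ is at most $C\varepsilon\Delta$ in modulus, and this gives (\ref{point}). \qed

\subsection{Proof of Theorem \ref{main}(i)}
Here $P$ denotes constants depending on $d,\gamma$. Fix $f\in\cF$. For $Q\in\cQ$ put $b_Q=h_Q^{k-d/p}\|F\|_{p,B_Q}$, except that $b_Q=0$ for singletons. Call $Q$ \emph{good} if $b_Q\le S_Q$, and \emph{bad} otherwise. Subcubes of good cubes are good, and the maximal good cubes form a partition $\cP$ of $U$. Let $\Sigma_\tau=S_Q$ for $\tau\in Q\in\cP$. Since $mD\ge1$, we have $m^{-d}|U|\le CD^d$, and the top cubes have $h_Q\ge D/P$.

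\medskip\noindent{\bf 1$^0$.} We claim that
\begin{equation}\label{sigma}
|\Sigma|_{q,U}\le P\Psi_q\qquad(1\le q\le\infty).
\end{equation}
A bad cube has $h_Q>h_*$. Each cube of $\cP$ is a top cube or has a bad parent, so $\Sigma\le PS(h_*)$. This is (\ref{sigma}) for $q=\infty$.

Let $p<\infty$ and $\delta=d(q_*/2-1)\ge1/2$. Then $h^dS(h)^{q_*}=\Psi_{q_*}^{q_*}(h_*/h)^\delta$ for all $h$, and a bad cube satisfies
\[
(h_*/h_Q)^\delta<R^{-p}\|F\|_{p,B_Q}^p .
\]
We use a covering argument, as in \cite{JN2}. Go through the bad cubes in order of increasing size, and select a cube if its window misses the windows selected before. The window of every bad cube meets the window of a selected cube $Q'$ of no larger size. For a given $Q'$ this happens for at most $C$ cubes of each size. Summing a geometric series, we get
\[
\sum_{Q\text{ bad}}(h_*/h_Q)^\delta\le C\sum_{Q'\text{ selected}}(h_*/h_{Q'})^\delta\le C .
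\]
So the children of bad cubes contribute at most $(C\Psi_{q_*})^{q_*}$ to $|\Sigma|_{q_*,U}^{q_*}$. The top cubes contribute at most $D^d(PS(D))^{q_*}\le(P\Psi_{q_*})^{q_*}$, because $h_*\le D$. This proves (\ref{sigma}) for $q=q_*$. In view of (\ref{psi}), H\"older's inequality gives it for all other $q$.

\medskip\noindent{\bf 2$^0$.} Suppose that $\Theta\le C_*\sqrt L$. For $Q\in\cQ$ apply Theorem \ref{window} with $s$ from (\ref{appr}). Then $\zeta=0$ on $t+O_{3T}$ and $\Delta\le C|Q|^{1/2}(b_Q+S_Q)$. With Lemma \ref{maurey}(a), we obtain
\begin{equation}\label{local}
\begin{gathered}
\|f-\hf^Q\|_Q\le C_1(b_Q+S_Q),\\
f-\hf^Q=r+v\ \text{ on }Q,\qquad|r|\le b_Q,\qquad|v|_{\rm w}\le C_1\rho(b_Q+S_Q).
\end{gathered}
\end{equation}
For singletons (\ref{local}) is immediate.

By (\ref{local}) and (\ref{nest}), every good cube is normal. So each $Q\in\cP$ lies in a maximal normal cube, and comparison with $\hf^Q$ gives
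\begin{equation}\label{pilot}
\|\hf-f\|_Q\le6C_1S_Q\qquad(Q\in\cP).
\end{equation}
By H\"older's inequality, $(|Q|^{-1}\sum_Q|g_\tau|^q)^{1/q}\le\rho^{(1-2/q)_+}\|g\|_Q$. Hence
\[
|\hf-f|_{q,U}\le6C_1\rho^{(1-2/q)_+}|\Sigma|_{q,U}\le P\rho^{(1-2/q)_+}\Psi_q.
\]

\medskip\noindent{\bf 3$^0$.} For any noise, comparison of a normal cube with its singletons gives $|\hf-f|\le C\rho\sigma(\Theta+\sqrt L)$ everywhere. By (\ref{theta}) and the Cauchy--Schwarz inequality, an event of probability at most $Cn^{-2}$ contributes at most $C\hs D^{d/q}$ to the risk. Finally, $\hs D^{d/q}\le\Psi_q$ by (\ref{psi}) and $h_*\le h_0\le D\le1$. \qed

\subsection{Proof of Theorem \ref{main}(ii)}
From now on $P$ may also depend on $k,p,q$. Put $\Lambda=\ln(e\rho)$.

\medskip\noindent{\bf 1$^0$.} The candidates are independent of the noise $e'$ in $y'$, and $|\cG_K|\le n^{CK}$. By the union bound, for large $C_2$ the following holds with probability at least $1-Cn^{-2}$: $\Theta\le C_*\sqrt L$, and at all levels $\lambda_j$
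\begin{equation}\label{noise}
|\langle e'\rangle_{g,g'}|\le C_2\sigma\sqrt{|I|(K+K')L}\qquad(K,K'\ge0,\ g\in\cG_K,\ g'\in\cG_{K'}).
\end{equation}
(For $K=K'=0$ the set $I$ is empty.) Since $|\tf-y|\le5\lambda_0$ always, the complementary event is handled as in step 3$^0$ above. We work on the event just described.

Let $E_\lambda=\{\tau\in U:|\widehat g^\lambda_\tau-f_\tau|>5\lambda\}$ and $V(\lambda)=m^{-d}|E_\lambda|$. The set $E_{\lambda_0}$ is empty. If $\tau$ lies in none of $E_{\lambda_0},\dots,E_{\lambda_j}$, then $|\tf_\tau-f_\tau|\le10\lambda_j$. The last level is at most $\hs$, so
\begin{equation}\label{levels}
|\tf-f|\le10\hs+20\max_{j\ge1}\lambda_j\mathbf 1_{E_{\lambda_j}} .
\end{equation}
For $q<\infty$ it thus suffices to bound $Z_q=\sum_{j\ge1}\lambda_j^qV(\lambda_j)$.

\medskip\noindent{\bf 2$^0$.} Fix a level $\lambda$. Call $(g,K)$ \emph{accurate} if $g\in\cG_K$ and $\sum_U(|g_\tau-f_\tau|-\lambda)_+^2\le\sigma^2LK$. By (\ref{noise}) and the Cauchy--Schwarz inequality, an accurate pair is accepted. So the selected pair $(\widehat g^\lambda,\widehat K)$ has $\widehat K\le K$. Apply (\ref{test}) to each of these two pairs against the other. With $I=I(g,\widehat g^\lambda)$ we get
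\[
3\lambda|I|\le\langle g-\widehat g^\lambda\rangle_{g,\widehat g^\lambda}\le2\lambda|I|+C\sigma\sqrt{|I|KL},
\]
so $|I|\le C\sigma^2LK/\lambda^2$. Also, $|g-f|>2\lambda$ at no more than $\sigma^2LK/\lambda^2$ points. Hence
\begin{equation}\label{weak}
V(\lambda)\le C\frac{\hs^2}{\lambda^2}\cdot\frac K{\rho^2}\qquad\text{for every accurate }(g,K).
\end{equation}

We build accurate pairs cube by cube. The \emph{cost} of a cube $Q$ is the number of harmonics used on it plus $(\sigma^2L)^{-1}\sum_Q(|g_\tau-f_\tau|-\lambda)_+^2$. We take for $K$ the total cost rounded up; all nonzero cost bounds below are at least $1$, so the rounding affects only constants. There are two options.

(a) On $Q\in\cP$ we may keep $\hf$. By (\ref{pilot}) the cost is at most $C\rho^2$, and it is zero if $\lambda\ge6C_1\rho S_Q$.

(b) Let $b_Q\le\lambda/2$, let $t\ge1$ be an integer, and put $j=\lceil C_1\rho(b_Q+S_Q)/\lambda\rceil$. Apply Lemma \ref{maurey}(b) to the field $v$ in (\ref{local}). It gives a random $(\lambda j,j^2t)$-sum $\pi$ with
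\[
E(|\pi_\tau-v_\tau|-\lambda/2)_+^2\le\int_0^\infty8z\,e^{-t(z+\lambda/2)^2/(16\lambda^2)}dz\le64\lambda^2e^{-t/64}.
\]
So for some realization the choice $g=\hf^Q+\pi$ costs at most $j^2t+C\rho^2(\lambda/S_Q)^2e^{-t/64}$.

\medskip\noindent{\bf 3$^0$.} First use the partition $\cP$. For $Q\in\cP$ let $\kappa=\lambda/S_Q$. If $2\le\kappa<6C_1\rho$, use (b) with $t=\lceil256\ln\kappa\rceil$, at cost at most $C\rho^2\kappa^{-2}\ln\kappa$. Otherwise use (a). Since $\hs^2=h_Q^dS_Q^2$, (\ref{weak}) becomes
\[
V(\lambda)\le Cm^{-d}\sum_{\tau\in U}\Gamma(\lambda/\Sigma_\tau),\qquad
\Gamma(\kappa)=\begin{cases}\kappa^{-2},&\kappa<2,\\ \kappa^{-4}\ln\kappa,&2\le\kappa<6C_1\rho,\\0,&\kappa\ge6C_1\rho.\end{cases}
\]
Sum over the levels for each $\tau$, and use (\ref{sigma}). This gives
\begin{equation}\label{Z}
Z_q\le P\Psi_q^q\quad(2<q<4),\qquad Z_q\le P\Lambda^2\rho^{q-4}\Psi_q^q\quad(4\le q<\infty).
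\end{equation}
Moreover, $V(\lambda)=0$ for $\lambda\ge P\rho\Psi_\infty$, which settles $q=\infty$ by (\ref{levels}). The case $q\le2$ follows from $q=3<q_*$ by H\"older's inequality. Thus (ii) is proved when $2k\ge d$ or $q\ge q_*$.

\medskip\noindent{\bf 4$^0$.} Let $2k<d$ and $q<q_*$, so that $4<q_0<q_*$. Now write $\lambda=\kappa S(h_0)$. The levels with $\kappa\le1$ contribute at most $P\Psi_q^q$ to $Z_q$, since $V\le CD^d$. For a suitable constant $P'$, the levels with $\kappa>P'\rho^\vartheta$ contribute nothing if $p=\infty$. If $p<\infty$, then by (\ref{Z}) they contribute at most
\[
(\rho^\vartheta S(h_0))^{q-q_*}Z_{q_*}\le P\Lambda^2\rho^{\vartheta(q-q_0)}\Psi_q^q,
\]
where we used $q_*-4=\vartheta(q_*-q_0)$.

Let $1<\kappa\le P'\rho^\vartheta$, and put $h_\lambda=h_0\kappa^{1/k}$, so that $\lambda=RD^{-d/p}h_\lambda^k$. We have $\vartheta/k=(1-4/q_*)/(k-d/p)$ and $D/h_0=(D/h_*)^{1-2/q_*}$. Hence (\ref{extra}) gives $h_\lambda\le PD$.

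Let $\cP_\lambda$ be the partition of $U$ into the maximal cubes of $\cQ$ with $b_Q\le\max\{\lambda/2,S_Q\}$. Windows of a given edge $h$ have bounded overlap. So the number of cubes with $h_Q=h$ and $b_Q>\lambda/2$ is at most $P(D/h)^d\min\{1,(h/h_\lambda)^{kp}\}$ if $p<\infty$. If $p=\infty$, it is at most $P(D/h)^d$, and it is zero for $h^k\le h_\lambda^k/2$. Summing over the dyadic values of $h$, and using $kp>d$, we get $|\cP_\lambda|\le P(D/h_\lambda)^d$.

A good cube of $\cP_\lambda$ belongs to $\cP$, and there we use (a). On the other cubes $S_Q<b_Q\le\lambda/2$, and we use (b) with $t=\lceil64q_0\ln\kappa\rceil$; here $j\le C\rho$. By (\ref{weak}),
\[
V(\lambda)\le Ct|\cP_\lambda|\hs^2/\lambda^2+CD^de^{-t/64}\le PD^d\kappa^{-q_0}\ln(e\kappa).
\]
Adding the three ranges of $\kappa$, we obtain $Z_q\le P\Psi_q^q$ for $q<q_0$, and $Z_q\le P\Lambda^2\rho^{\vartheta(q-q_0)}\Psi_q^q$ for $q\ge q_0$. \qed

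\subsection{Proof of Theorem \ref{main}(iii)}\label{lower}
In each of several cells we hide a sum of harmonics with random frequencies. The principle that $\nu$ weak components among $\nu^2$ possible ones cannot be detected is familiar from sparse functional estimation \cite{CCT}. The additional task here is to satisfy (\ref{appr}) at all scales.

Let $\nu=\lfloor\rho^2(2\lceil k\rceil)^{-d}\rfloor\ge1$. By the Remark, we may take as $s$ in (\ref{appr}) any sum of $\nu$ harmonics multiplied by a polynomial of degree less than $\lceil k\rceil$. The sign $\asymp$ hides constants of the type $P$.

\medskip\noindent{\bf 1$^0$. The prior.} Let $1\le G\le D/h_*$ and $h=h_0G^{-2/q_*}$. Then $h\ge h_*$, $Gh\le D$, and
\begin{equation}\label{G}
S(h)h^{-k}(D/G)^{d/p}=R,\qquad Y:=S(h)(D/G)^{d/q}=S(h_0)D^{d/q}G^{d/q_*-d/q}.
\end{equation}
Split $B_\gamma$ into $\lfloor D/(Gh)\rfloor^d$ equal cubes, and let $x_j=t_j/m$ be a grid point nearest to the center of the $j$th cube. The \emph{cells} are $B_{h_1}(x_j)$, where $h_1=\gamma h/2$. Since $mh$ is large, each cell lies in its cube and contains $N\asymp nh^d$ grid points. Fix a smooth function $w:\mathbb R^d\to[0,1]$ with $w(u)=1$ for $|u|\le1/4$ and $w(u)=0$ for $|u|\ge3/8$. Put $w_j(x)=w((x-x_j)/h_1)$.

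We use two laws for a random harmonic $\xi_\tau=\eta e^{i\omega^T\tau}$.
\begin{itemize}
\item \emph{Flat law}: $\omega$ is uniform on the torus, and $\eta$ is independent and uniform on the unit circle. Here $E\xi=0$, and we put $v=\mathbf 1_{\{0\}}$.
\item \emph{Peaked law}: $\eta=1$, and $\omega$ has density $|u[\omega]|^2$, where $u=\ell^{-d/2}\mathbf 1_{\{0,\dots,\ell-1\}^d}$ and $\ell=\lfloor mh_1/(8\nu^{2/d})\rfloor\ge1$. Here $E\xi_\tau=v_\tau:=\prod_i(1-|\tau_i|/\ell)_+$, and $v$ is the convolution of $u$ with its reflection.
\end{itemize}
In both cases $E\xi_\tau\bar\xi_{\tau'}=v_{\tau-\tau'}$ and $|v|_2^2\le N/\nu^2$.

Let $g$ be $a=\sigma\sqrt{A/N}$ times a sum of independent harmonics, in one of three versions:
\begin{center}
\begin{tabular}{llll}
(I)&flat law,&$\nu$ terms,&$A=c$;\\
(II)&peaked law,&$\nu$ terms,&$A=c$;\\
(III)&flat law,&one term,&$A=c\ln N$.
\end{tabular}
\end{center}
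The random signal is
\[
f(x)=\sum_j\epsilon_j\,w_j(x)\,g^j_{mx-t_j},
\]
where the $g^j$ are copies of $g$, the $\epsilon_j$ are uniform on $\{0,1\}$, and all of them are independent.

For $q\ge q_*$ we take $G=D/h_*$, so that there is a single cell. For $q<q_*$ we take $G=1$ in (I) and (III), and
\[
G=G_1:=\rho^{(1-2k/d)_+/(k-d/p)}
\]
in (II). This is allowed by (\ref{extra}).

\medskip\noindent{\bf 2$^0$. Membership in $\cF$.} Put $\pi_0=2^{-d-2}$ and $b=S(h)/P_1$. We first choose $P_1$ large, then $c\le1/2$ small, and last the constant in the hypothesis $nh_*^d\ge P\rho^4$.

In (I) and (II) we have $a\sqrt{\nu L}\le P\sqrt c\,S(h)$, and in (III) we have $a\le P\sqrt c\,S(h)$. So these quantities are as small a fraction of $b$ as we wish. By Hoeffding's inequality, with probability at least $1-\pi_0/16$ we have $|g^j-Eg^j|\le b$ at all grid points of all cells. We show that then $f\in\cF$.

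Let $F=S(h)h^{-k}$ on the cells and $F=0$ elsewhere. By (\ref{G}), $\|F\|_{p,B}\le R$. Consider a window of edge $h'$ which meets the supports of $J\ge1$ of the functions $w_j$. (If $J=0$, then $f=0$ on the window.)

Suppose that $h'\le h_1/8$. The window then lies in one cell, and the right-hand side of (\ref{appr}) is $P_1b(h'/h)^k$. If $w_j=1$ on the window, take $s=\epsilon_jg^j_{\cdot-t_j}$. Otherwise the window is at distance at least $h_1/8$ from $x_j$, so $Eg^j=0$ and $|g^j|\le b$ on it. Replacing $w_j$ with its Taylor polynomial of degree $\lceil k\rceil-1$ gives an error at most $Pb(h'/h)^k$, as required.

Suppose that $h'>h_1/8$. The window then shares a volume of at least $(h_1/8)^d$ with each of the $J$ cells. So the right-hand side of (\ref{appr}) is at least
\begin{equation}\label{allow}
P^{-1}P_1\,b\,(h'/h)^{k-d/p}J^{1/p}.
\end{equation}
In (I) and (III) we have $|f|\le b$, and $s=0$ will do. In (II), on the window $f$ is within $b$ of $f'=\nu a\sum\epsilon_jv_{\cdot-t_j}$, the sum being over the $J$ cells. We have $|f'|\le\nu a\le\rho b$. Lemma \ref{maurey}(a), applied to $\sum\epsilon_ju_{\cdot-t_j}$ and the reflection of $u$, gives $|f'|_{\rm w}\le\nu a\sqrt J$. By Lemma \ref{maurey}(b), some sum of $\nu$ harmonics is within $Ca\sqrt{\nu LJ}\le b\sqrt J$ of $f'$ on the whole grid. Taking for $s$ this sum or zero, we get an error at most $2b\min\{\rho,\sqrt J\}$.

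For $J=1$ this is less than (\ref{allow}). For $J\ge2$ we have $G=G_1$, and the spacing of the cells forces $h'\ge\gamma GhJ^{1/d}/4$. Therefore
\[
P(h'/h)^{k-d/p}J^{1/p}\ge\rho^{(1-2k/d)_+}J^{k/d}\ge\min\{\rho,\sqrt J\},
\]
and (\ref{appr}) holds again.

\medskip\noindent{\bf 3$^0$. The harmonics cannot be detected.} Let $\chi^2$ be the chi-square divergence, from pure noise, of noise plus one term $a\,w_j(\tau/m)\,\xi_{\tau-t_j}$. With an independent copy $\xi'$ of $\xi$,
\[
1+\chi^2=Ee^X,\qquad X=\frac AN\,\Re\sum_\tau w_j^2(\tau/m)\,\xi_{\tau-t_j}\overline{\xi'_{\tau-t_j}} .
\]
Here $X\le A$, $EX\le A|v|_2^2/N$ and $EX^2\le A^2|v|_2^2/N$. Since $e^x\le1+x+x^2(e^A-1-A)/A^2$ for $x\le A$, we obtain $\chi^2\le(e^A-1)|v|_2^2/N$.

Add the harmonics of cell $j$ one at a time. The rest of the signal is an independent summand, so each step changes the law of $y$ by at most $\sqrt{\chi^2}$ in total variation. Hence the laws of $y$ given $\epsilon_j=0$ and given $\epsilon_j=1$ are at distance at most $\sqrt{e^c-1}$ in (I) and (II), and at most $N^{-1/4}$ in (III). By our choice of constants, the distance is at most $\pi_0/2$.

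\medskip\noindent{\bf 4$^0$. The risk.} In each version there are a number $z$ and a set $I$ of grid points such that $\Prob\{|f_\tau|\ge z\mid\epsilon_j=1\}\ge\pi_0$ whenever $\tau\in I$ lies in cell $j$.
\begin{itemize}
\item In (I), $I$ is the set where some $w_j$ equals $1$, and $z=a\sqrt{\nu/2}$. This follows from the Paley--Zygmund inequality, since $E|g_\tau|^2=\nu a^2$ and $E|g_\tau|^4\le2\nu^2a^4$.
\item In (II), $I=\bigcup_j(t_j+O_{\ell/2})$ and $z=2^{-d-1}\nu a$. Indeed, $|g|\le\nu a$ and $E|g|\ge2^{-d}\nu a$ on $O_{\ell/2}$.
\item In (III), $I$ is as in (I), and $z=a$.
\end{itemize}
If $\epsilon_j=0$, then $f=0$ on cell $j$. By step 3$^0$, every estimate $\bar f$ thus has $\Prob\{|\bar f_\tau-f_\tau|\ge z/2\}\ge\pi_0/4$ for each $\tau\in I$. Consequently, with probability at least $\pi_0/8$, such an error occurs on a fraction at least $\pi_0/8$ of $I$. Since $\Prob\{f\notin\cF\}\le\pi_0/16$,
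\[
\cR_q^*(\cF)\ge C^{-1}z\,(m^{-d}|I|)^{1/q}.
\]
Now $m^{-d}|I|\asymp(D/G)^d$ in (I) and (III), and $m^{-d}|I|\asymp\rho^{-4}(D/G)^d$ in (II). The three lower bounds are therefore of order
\[
Y/\sqrt L,\qquad \rho^{1-4/q}\,Y/\sqrt L,\qquad \rho^{-1}\sqrt{\ln N}\;Y/\sqrt L .
\]
By (\ref{G}) and (\ref{psi}), $Y=\Psi_q$ in all cases except version (II) with $2k<d$ and $q<q_*$. In that case
\[
\rho^{1-4/q}\,Y=\rho^{1-4/q}G_1^{d/q_*-d/q}\Psi_q=\rho^{\vartheta(1-q_0/q)}\Psi_q ,
\]
because the exponents of $\rho$ on both sides are affine in $1/q$ and agree at $q=q_0$ and $q=q_*$. The largest of the three bounds gives (iii). \qed

\subsection{Proof of Proposition \ref{ms}}
For the upper bound, keep only the root mean square in the definition of $\|\cdot\|_Q$. The quantity $\Delta$ in Theorem \ref{window} involves only the Euclidean norm of $r$. So the first line of (\ref{local}) holds on $\cF_2$, and the proof of Theorem \ref{main}(i) applies for $q\le2$.

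For the lower bound, use version (I) of Section \ref{lower} with
\[
G=1,\qquad \nu=\lfloor\rho^2(2\lceil k+d/2\rceil)^{-d}\rfloor,\qquad A=c\ln(N/\nu^2).
\]
The total variation in step 3$^0$ is at most $(\nu^2/N)^{1/4}\le\pi_0/2$. Replace $g^j$ with zero whenever its root mean square over the cell exceeds $b$. By Markov's inequality this has probability at most $\nu a^2/b^2\le\pi_0/8$ for small $c$. So step 4$^0$ remains valid with $\pi_0/8$ in place of $\pi_0/4$, and with $z\asymp S(h_0)\sqrt{\ln(N/\nu^2)/L}$.

It remains to see that now $f\in\cF_2$ always. On a window with $h'>h_1/8$, the root mean square of $f$ is at most $Pb$, and we take $s=0$. On a smaller window inside a cell, the root mean square of $g^j$ is at most $Pb(h/h')^{d/2}$. Replacing $w_j$ with its Taylor polynomial of degree $\lceil k+d/2\rceil-1$ then gives a root mean square error at most $Pb(h'/h)^k$. \qed

\subsection{Proof of Proposition \ref{noadapt}}
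The upper bounds follow from Theorem \ref{main}(i). For the second class apply it with $R=\hs$, which gives $P\rho^2\sqrt{L/n}$.

Fix $t\in\bZ(B_\gamma)$. Let $\nu=\lfloor2^{-d}\rho^2\rfloor$, $\delta\in(0,1]$ and $\lambda=\delta^{d/2}$. Put
\[
g_\tau=\frac\lambda\nu\sum_{l=1}^\nu e^{i\omega_l^T(\tau-t)},\qquad v=Eg,
\]
where the $\omega_l$ are independent and uniform on $[-\delta,\delta]^d$. Every realization of $g$ belongs to the second class. We have $v_t=\lambda$, and $|v|_2^2=\pi^d$ by Parseval's identity.

By Hoeffding's inequality, for some realization the values of $g-v$ at neighboring grid points differ by at most $C\lambda\delta\sqrt L/\rho$. Choose $\delta$ to make this bound equal to $1/(dm)$; then $\delta\le1$ for large $n$. Constants belong to every $\cS^t(0,1,T)$, so $g-v$ belongs to the first class, with $F=1$.

The Kullback--Leibler divergence between the observations of $g$ and of $g-v$ is at most $\pi^d/2$, while the two signals differ by $\lambda$ at $t$. By the two-point bound, the risk on the union is at least $\lambda/C$. Finally, $\lambda\ge C^{-1}(\rho/(m\sqrt L))^{d/(d+2)}$. \qed

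\end{document}
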